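\documentclass[amsmath,amssymb,prl]{revtex4}

\begin{document}
\widetext
\title{Spontaneous violation of the Lorentz symmetry with positive energy:
Vortices of quantised curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer $j\ge1$ we give a theory of positive energy in which the
tachyonic components of a $(j,0)\oplus(0,j)$ field condense with spin
projection $\sigma$, $1\le\sigma\le j$, and break Lorentz symmetry. In Einstein
gravity its vortices are screened by the spin connection. We prove that, for a
condensate below the Planck scale, a smooth static axisymmetric vortex of
winding number $n$ extending to infinite radius exists if and only if
$1\le n\le\sigma$. These space times are geodesically complete, unlike those of
ordinary static global strings. Their deficit angle is exactly $2\pi n/\sigma$,
independently of Newton's constant and of the symmetry-breaking scale.
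\end{abstract}
\maketitle

Whether the vacuum itself can support rotation on a cosmic scale is an old
question. A rotating universe was contemplated by Gamow \cite{GG} and G\"odel
\cite{KG}, and claimed on observational grounds by Birch \cite{PB}. The
microwave background now leaves very little room for a uniform rotation
\cite{Saadeh}, but the question of localised vortices remains. Ahluwalia and
Goldman \cite{AG} proposed a microscopic origin for cosmic vortices. They
observed that the Weinberg equation \cite{SW} for the $(1,0)\oplus(0,1)$ field
has tachyonic solutions, added a quartic coupling, and argued that rotational
symmetry then breaks spontaneously. They did not test the stability of this
vacuum or construct a vortex, and other work on spontaneous Lorentz violation
\cite{KS} shows that neither step is routine. Among vector fields of fixed norm
with quadratic kinetic terms, only the timelike sigma model has a Hamiltonian
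bounded below \cite{CDGT,BGPV}. For a real antisymmetric tensor \cite{ABK} with
fixed invariants, Potting \cite{RP} found no bounded Hamiltonian with a
quadratic kinetic term, and obtained a model stable in flat space by adjoining
a timelike vector. Seifert \cite{MSa,MSb} found monopoles and domain walls in
Lorentz-violating tensor theories, but we know of no string solution. Gravity
adds an obstacle of its own: the static vortex of a scalar field with a broken
global symmetry ends in a singularity at a finite distance from its axis
\cite{CK,RGa,GOR}. Known remedies include time dependence \cite{RGb} and a
negative cosmological constant \cite{RGc} (see Ref.~\cite{VL} for other
attempts).

This obstacle can disappear when the broken symmetry is Lorentz symmetry. A
condensate with spin projection $\sigma$ couples to the spin connection as a
superconductor couples to the vector potential, so curvature can screen the
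winding of a vortex. That much is familiar from ordered films on curved
surfaces \cite{NP,BG,KHQM}. What has to be decided is whether Einstein's
equations produce precisely the screening curvature before a singularity forms.
We will prove that they do. We first show that the broken vacua of
Ref.~\cite{AG} are unstable. We replace its Lagrangian, for every integer
$j\ge1$, by one of positive energy that keeps the tachyonic mass term. We then
determine exactly which winding numbers give a static vortex extending to
infinite radius, and find the deficit angle of each. The treatment is classical
throughout.

Following Ref.~\cite{AG}, we use the signature $(+,-,-,-)$ and write
$\psi=(\phi_R,\phi_L)$. The two halves are boosted by
$\exp(\pm\vec J\cdot\vec\varphi\,)$, where $\vec J$ are the spin $j$ matrices.
With $\xi=(\phi_R+\phi_L)/\sqrt2$ and $\zeta=(\phi_R-\phi_L)/\sqrt2$,
\begin{equation}
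\overline\psi\psi=\xi^\dagger\xi-\zeta^\dagger\zeta,\qquad
\psi^\dagger\psi=\xi^\dagger\xi+\zeta^\dagger\zeta .
\end{equation}
The first form is Lorentz invariant but indefinite. The second is positive but
refers to a rest frame. We denote by $u_\sigma$ the rest spinor with $\zeta=0$,
$J_3u_\sigma=\sigma u_\sigma$ and $u_\sigma^\dagger u_\sigma=1$.

To see why the Lagrangian has to be changed, take $j=1$. The field equation of
Ref.~\cite{AG} is
\begin{equation}
\wp\,\gamma(p)\,\psi=(m^2+2\lambda\overline\psi\psi)\,\psi,\qquad
\gamma(p)=\begin{pmatrix}0&{\cal B}+2E\,\vec J\cdot\vec p\\
{\cal B}-2E\,\vec J\cdot\vec p&0\end{pmatrix},
\end{equation}
where $\wp=\pm1$, $p^\mu=(E,\vec p\,)$ stands for $i\partial^\mu$, and
${\cal B}=p^2+2(\vec J\cdot\vec p\,)^2$. One has $\gamma(p)^2=(p^2)^2$. Let
$\psi_0$ be any constant with $\overline\psi_0\psi_0=-m^2/2\lambda\neq0$. The
perturbation
$\gamma(p)\psi_0e^{-ip\cdot x}+\gamma(p^*)\psi_0e^{ip^*\cdot x}$ solves the
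linearised equation when
\begin{equation}
(p^2)^2=4\lambda\wp\,{\cal T}(p),\qquad
{\cal T}(p)\equiv\overline\psi_0\gamma(p)\psi_0
=N_0E^2+2E\,\vec\Sigma\cdot\vec p+T_{ik}\,p_ip_k .\label{agdr}
\end{equation}
Here $N_0=\psi_0^\dagger\psi_0$,
$\vec\Sigma=\phi_L^\dagger\vec J\phi_L-\phi_R^\dagger\vec J\phi_R$ and
$T_{ik}=\psi_0^\dagger(\{J_i,J_k\}-\delta_{ik})\psi_0$, so that
${\rm tr}\,T=N_0$. Now $|\vec\Sigma|\le N_0$, and equality would make $\phi_L$
and $\phi_R$ opposite spin eigenstates, with $\overline\psi_0\psi_0=0$. Hence
$\sum_i(N_0T_{ii}-\Sigma_i^2)>0$. Along some coordinate axis $\hat p$ the
quadratic ${\cal T}(z,\hat p)$ therefore has two simple non-real roots. For
$\vec p=k\hat p$ and $E=kz$, Eq.~(\ref{agdr}) reads
$4\lambda\wp\,{\cal T}(z,\hat p)=k^2(z^2-1)^2$, and these roots persist for
small $k$. Every such vacuum has exponentially growing modes.

The remedy is to build the kinetic term from the positive form. Let $e_0$ and
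$e_3$ be orthogonal unit vector fields, timelike and spacelike respectively.
Complete them to an orthonormal frame $e_a$ and refer $\psi$ to this frame. Let
$\omega^{ab}_\mu$ be the Levi-Civita connection in it. Define
${\cal A}_\mu=\pm\omega^{12}_\mu$ by requiring $\nabla_\mu e_1-{\cal A}_\mu e_2$
to lie along $e_0$ and $e_3$, and put
${\cal D}_\mu=\partial_\mu-iJ_3{\cal A}_\mu$. Fix integers $1\le\sigma\le j$.
With $\kappa=8\pi G$, we take
\begin{subequations}\label{lag}
\begin{eqnarray}
{\cal L}&=&-\frac{R}{2\kappa}+({\cal D}_\mu\psi)^\dagger{\cal D}^\mu\psi
+F\sum_{a<b}{}^{\prime}\,g^{\mu\nu}\omega^{ab}_\mu\omega^{ab}_\nu-V,\\
V&=&-m^2\,\overline\psi\psi+\lambda(\psi^\dagger\psi)^2
+M^2\psi^\dagger(J_3-\sigma)^2\psi+\frac{m^4}{4\lambda}.
\end{eqnarray}
\end{subequations}
The first term is the ordinary Einstein action, and the prime omits the pair
$(1,2)$. The constants $m^2,\lambda,M^2$ are positive. The stiffness is
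$F=f_0+f_1\psi^\dagger\psi$, with $f_0,f_1\ge0$ not both zero. The Lagrangian
does not depend on the choice of $e_1,e_2$, contains no fixed background, and is
invariant under $\psi\to e^{i\Lambda}\psi$ for constant $\Lambda$.

In a constant frame and for $\lambda=M=0$, dropping the constant in $V$, the
field $\xi$ obeys $E^2=\vec p^{\,2}-m^2$ and $\zeta$ obeys
$E^2=\vec p^{\,2}+m^2$. These are the two dispersion relations of
Ref.~\cite{AG}, each with multiplicity $2j+1$, but now with kinetic terms of the
correct sign. Reversing the sign of $m^2$ only exchanges them. The tachyon is
thus forced by the indefiniteness of $\overline\psi\psi$.

The frame can be supplied in two ways:
\begin{quote}
\begin{enumerate}
\item[Case I:] $e_0$ and $e_3$ are independent dynamical fields; or
\item[Case II:] $e_0$ is the rest frame in which $\psi^\dagger\psi$ is least,
and $e_3$ is the direction of $\psi^\dagger\vec J\psi$ in that frame.
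\end{enumerate}
\end{quote}
In Case II the only matter field is $\psi$. To see that the prescription makes
sense, note that $\psi^\dagger\psi$ is a positive sum of exponentials along any
one-parameter family of boosts, hence convex, and that for a boosted $u_\sigma$
it equals
\begin{equation}
1+2\sigma^2\varphi_3^2+[\,j(j+1)-\sigma^2\,](\varphi_1^2+\varphi_2^2)
+O(\varphi^4).
\end{equation}
The minimum is unique and non-degenerate. So $e_0$ and $e_3$ are analytic
functions of $\psi$ on an open Lorentz-invariant cone containing all non-zero
multiples of $u_\sigma$, and on those multiples they reproduce the original
frame. The configurations of Case II are a subset of those of Case I.
Positivity of the energy is inherited from Case I, and a solution of Case I
that lies in the subset is a solution of Case II. This covers all the solutions
below, so we work in Case I.\footnote{On the axis of a vortex $\psi$ vanishes.
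In Case II this is the tip of the cone, and the field equations are imposed off
the axis. The metric, $\psi$, $e_0$ and $e_3$ all extend smoothly across it.}

With $\rho_*^2=m^2/2\lambda$, the potential can be written as
\begin{equation}
V=\lambda(\psi^\dagger\psi-\rho_*^2)^2+2m^2\zeta^\dagger\zeta
+M^2\psi^\dagger(J_3-\sigma)^2\psi .\label{pot}
\end{equation}
In flat space time, Eq.~(\ref{lag}) is a sigma model with the energy density
\begin{equation}
\sum_{\mu=0}^3\Big[\,|{\cal D}_\mu\psi|^2
+F\sum_{a<b}{}^{\prime}(\omega^{ab}_\mu)^2\Big]+V\;\ge\;0 .
\end{equation}
It vanishes for a constant frame with $\psi=\rho_*e^{i\Lambda}u_\sigma$. Every
boost and rotation is broken in this vacuum, except that a rotation about $e_3$
can be undone by a change of phase. The vacuum manifold is the product of the
hyperboloid of $e_0$ with a circle bundle of degree $2\sigma$ over the sphere
of $e_3$. Its fundamental group is ${\mathbb Z}_{2\sigma}$, generated by the
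circle of phases, as in a polarised spinor condensate \cite{KU}. From
Eq.~(\ref{pot}) the excitations are:
\begin{enumerate}
\item[1.)] Six Goldstone modes, five from $e_0,e_3$ and one from the phase.
\item[2.)] A radial mode of mass $\sqrt2\,m$, the value anticipated in
Ref.~\cite{AG}.
\item[3.)] The other components of $\xi$, with squared masses
$M^2(\sigma'-\sigma)^2$ for $\sigma'\ne\sigma$, and those of $\zeta$, with
$2m^2+M^2(\sigma'-\sigma)^2$. In Case II these are restricted to a linear
subspace, on which the mass matrix remains positive.
\end{enumerate}

With gravity, positivity has to be checked again, because the Goldstone modes
mix with the metric. Expand about Minkowski space time and rotate $e_1,e_2$ so
that the $u_\sigma$ component is real. The massive modes decouple at quadratic
order. What remains is the Einstein term plus
$F_*\sum'\omega^{ab}\cdot\omega^{ab}+\sigma^2\rho_*^2\,{\cal A}\cdot{\cal A}$,
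where $F_*=f_0+f_1\rho_*^2$. For a perturbation with non-zero wave vector, turn
the spatial axes so that it depends only on $t$ and $x$. Removing its $dx$
components fixes the coordinates completely, and the equations so omitted
follow from the Bianchi identities. The coframe is then
\begin{eqnarray}
&&e^0=(1+\Phi)\,dt+\beta_I\,dy^I,\qquad e^x=dx+\nu\,dt+\alpha_I\,dy^I,
\nonumber\\
&&e^I=dy^I+\nu_I\,dt+(\chi\,\delta_{IJ}+t_{IJ}+\alpha_3\,\epsilon_{IJ})\,dy^J ,
\end{eqnarray}
with $I,J=1,2$ and $t_{IJ}$ symmetric and traceless. Let a dot and a prime
denote $\partial_t$ and $\partial_x$, write $(\partial X)^2=\dot X^2-X'^2$, and
put ${\cal V}_I=\dot\alpha_I-\nu_I'+\beta_I'$. Up to total derivatives, the
quadratic Einstein term is $1/\kappa$ times
\begin{equation}
\tfrac12(\partial t_{IJ})^2+\tfrac14{\cal V}_I^2+2\Phi'\chi'+2\nu'\dot\chi
-(\partial\chi)^2 .
\end{equation}
The connection is linear in the $de^a$. It is therefore a combination of the
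first derivatives of the eight fields $Q=(t_{IJ},\chi,\beta_I,\alpha_I,\alpha_3)$
and of the four auxiliary variables $\Phi',\nu',{\cal V}_I$. When
$t_{IJ}=\chi={\cal V}_I=0$, the $\alpha$'s and $\beta$'s are the angles of a
local Lorentz transformation. Up to signs, the six connection forms are then
$d\alpha_I$, $d\alpha_3$, $d\beta_I$ and $\omega^{0x}=\Phi'dt-\nu'dx$.

Now hold $\sigma$ and $f=F_*/\rho_*^2$ fixed, and let
$\epsilon=\sqrt\kappa\,\rho_*$. Measure $t_{IJ}$ and ${\cal V}_I$ in units of
$\sqrt\kappa$, $\chi$ in units of $\kappa\rho_*$, and $\alpha,\beta,\Phi,\nu$ in
units of $1/\rho_*$. The quadratic Lagrangian becomes
\begin{equation}
\tfrac12(\partial t_{IJ})^2+f(\partial\beta_I)^2
+{\sf S}_{ik}\,\partial\alpha_i\cdot\partial\alpha_k+\tfrac14{\cal V}_I^2
+f(\Phi'^2-\nu'^2)+2\Phi'\chi'+2\nu'\dot\chi+O(\epsilon).
\end{equation}
The matrix ${\sf S}$ has eigenvalues $f,f,\sigma^2$. The remainder is a
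quadratic form in the same variables, small uniformly in the direction of the
wave. The Hessian in the auxiliary variables is invertible, and at $\epsilon=0$
their elimination turns the terms containing them into $(\partial\chi)^2/f$.
For small $\epsilon$ the result is therefore
$\dot Q^{T}{\sf K}\dot Q+\dot Q^{T}{\sf X}Q'-Q'^{T}{\sf G}Q'$, where ${\sf K}$
and ${\sf G}$ tend to the same positive matrix and ${\sf X}$ tends to zero. The
conserved energy $\dot Q^{T}{\sf K}\dot Q+Q'^{T}{\sf G}Q'$ is positive
definite. Thus for sufficiently weak gravity the vacuum is linearly stable, with
two gravitons and six Goldstone modes, all of positive energy and real
frequency.

We turn to the vortices. From here on we set $\kappa=1$ and assume only
\begin{equation}
F_*\le\tfrac12,\qquad \sigma^2\rho_*^2\le\tfrac12 .\label{weak}
\end{equation}
With the frame along the coordinate axes $t,r,\theta,z$, we look for
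\begin{equation}
ds^2=e^{2A}dt^2-dr^2-C^2d\theta^2-e^{2B}dz^2,\qquad
\psi=\rho\,e^{i(\sigma-n)\theta}u_\sigma ,\label{ans}
\end{equation}
where $A,B,C,\rho$ are real functions of $r$, and a prime now means $d/dr$.
Regularity requires $C(0)=0$ and $C'(0)=1$. Rotating $e_1,e_2$ back through
$\theta$ gives a frame that is smooth on the axis, in which
$\psi=\rho\,e^{-in\theta}u_\sigma$. So the integer $n$ is the winding number.
Since ${\cal A}_\theta=C'$,
\begin{equation}
{\cal D}_\theta\psi=-i\sigma h\,\psi,\qquad h\equiv C'-c,\qquad
c\equiv1-n/\sigma .
\end{equation}
The circulation of the covariant phase gradient round a circle is
$-2\pi\sigma h=\sigma\int{\cal K}-2\pi n$, where ${\cal K}=-C''/C$ is the
Gaussian curvature of the enclosed disc. This is the screening referred to
above.

No field equation is lost by inserting Eq.~(\ref{ans}) in the action, provided
$dr^2$ is temporarily replaced by $N^2dr^2$. Once the phase is factored out, the
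equations are independent of $t,\theta,z$, so they follow by varying over all
frames and amplitudes that depend on $r$ alone. That problem is invariant under
$(t,e_0)\to(-t,-e_0)$, under $(z,e_3)\to(-z,-e_3)$, under
$(\theta,e_2,\psi)\to(-\theta,-e_2,\psi^*)$, and under a change of sign of all
components of $\psi$ except the $u_\sigma$ one. The fixed points of this finite
group are exactly our configurations. A critical point among the fixed points is
a critical point of the whole problem \cite{Palais}.

Put $S=A+B$, $U=\lambda(\rho^2-\rho_*^2)^2$ and $q=\frac14+F^2$, where
$F=f_0+f_1\rho^2$. Up to a total derivative the reduced Lagrangian is
\begin{equation}
\frac{e^S}{N}\Big\{C\big[A'B'+F(A'^2-B'^2)-\rho'^2\big]+S'C'\Big\}
-Ne^S\Big\{\frac{\sigma^2\rho^2}{C}\Big(\frac{C'}{N}-c\Big)^2+CU\Big\}.
\end{equation}
Note that $A'B'+F(A'^2-B'^2)=qS'^2-\frac14(A'-B'-2FS')^2$. At $N=1$, varying
$A-B$ shows that $e^SC(A'-B'-2FS')$ is constant, and it vanishes on the axis.
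Hence
\begin{equation}
A'=(\tfrac12+F)S',\qquad B'=(\tfrac12-F)S',\label{AB}
\end{equation}
and the square drops out of the other equations. Introduce
\begin{equation}
y=CS',\qquad w=C'+2qy,\qquad Y=y-2\sigma^2\rho^2h,\qquad
\Gamma=1+4q\sigma^2\rho^2 ,
\end{equation}
so that
\begin{equation}
w-c=h+2qy=\Gamma h+2qY.\label{alg}
\end{equation}
Varying $S$, $C$, $\rho$ and $N$, and using the last equation to simplify the
second, we obtain
\begin{subequations}
\begin{eqnarray}
&&w'=-C{\cal E},\qquad
{\cal E}\equiv qS'^2+\rho'^2+\sigma^2\rho^2h^2/C^2+U,\label{ew}\\
&&(e^SY)'=-2e^SCU,\label{eY}\\
&&\rho''+(S'+C'/C)\,\rho'=\sigma^2\rho h^2/C^2+\tfrac12U_\rho
-\tfrac12q_\rho S'^2,\label{er}\\
&&w^2-c^2=\Gamma\,(C'^2-c^2)+4qC^2(\rho'^2-U).\label{ec}
\end{eqnarray}
\end{subequations}
The subscript $\rho$ denotes a derivative. By Eq.~(\ref{alg}), the first three
equations form a regular system for $(C,S,\rho,\rho',w,Y)$ wherever $C>0$. The
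constraint (\ref{ec}) is equivalent to the vanishing of
\begin{equation}
{\cal Z}=qy^2+YC'+\sigma^2\rho^2h^2-C^2\rho'^2+C^2U.\label{Z}
\end{equation}
The first three equations give $(e^S{\cal Z})'=0$. As ${\cal Z}$ vanishes on a
regular axis, the constraint holds automatically. The term $-2\sigma^2\rho^2h$
in $Y$ comes from varying the spin connection. For a scalar field it is absent
and Eq.~(\ref{eY}) forces $S'<0$, which is what drives the ordinary global
string to its singularity.

Let $1\le n\le\sigma$, so that $0\le c<1$. We construct a solution in four
steps, writing $K$ for positive constants whose values do not matter.
\begin{enumerate}
\item[1.)] \emph{The axis.} Set $S(0)=0$ and
\[
\rho=r^n\varrho,\quad Y=r^2Z_1,\quad w=1+r^2Z_2,\quad C=r+r^3Z_3,\quad
\varrho'=rZ_4 .
\]
Equations (\ref{eY}), (\ref{ew}), $C'=c+h$ and (\ref{er}), in that order, take
the triangular form
\[
rZ_i'+k_iZ_i={\cal P}_i(\varrho,Z_1,\dots,Z_{i-1})
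+r^2{\cal Q}_i(r^2,\varrho,Z),\qquad (k_i)=(2,2,3,2n+2),
\]
with ${\cal P}_i$ and ${\cal Q}_i$ analytic. Their bounded solutions satisfy
\[
Z_i(r)=\int_0^1x^{k_i-1}\,({\cal P}_i+r^2{\cal Q}_i)\big|_{r\to xr}\,dx,\qquad
\varrho(r)=s+\int_0^r x\,Z_4(x)\,dx .
\]
After these are substituted successively into the ${\cal P}_i$, every unknown on
the right carries a factor of order $r^2$. We thus have a contraction on even
analytic functions in a small disc. For each $s\ge0$ there is a solution with
$\rho\sim sr^n$, depending continuously on $s$ and on the overall coefficient of
$U$. Because $A,B,C/r,\varrho$ are functions of $r^2$, the metric and $\psi$ are
smooth on the axis.

\item[2.)] \emph{A bound.} For $s>0$ let $(0,r_s)$ be the largest interval on
which the solution exists and obeys
\begin{equation}
0<\rho<\rho_*,\qquad w>c.\label{reg}
\end{equation}
There $Y<0$ by Eq.~(\ref{eY}). So $h>0$ by Eq.~(\ref{alg}), and $C$ increases.
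Also $w\le1$ by Eq.~(\ref{ew}). The constraint then gives
\[
C'^2+4qC^2\rho'^2\le1+4qC^2U\le1+KC^2 .
\]
All the variables are therefore bounded on bounded intervals. If $r_s$ is
finite, the solution continues past $r_s$ and one of the inequalities
(\ref{reg}) becomes an equality there. We say that $s$ overshoots if
$\rho(r_s)=\rho_*$, and undershoots if $\rho(r_s)<\rho_*$.

\item[3.)] \emph{Both conditions are open.} Suppose $s$ overshoots. At $r_s$ we
have $U=0$ and, since $Y<0$ and $w\ge c$, also $h>0$. Equation (\ref{ec}) then
gives $w>c$. If $\rho'(r_s)$ were zero, the same equation with $\Gamma>1$ would
give $w>C'$, so that $0<y<2\sigma^2\rho_*^2h$. Now
$q_\rho=4f_1\rho_*F_*\le4F_*^2/\rho_*$ at this point, and Eqs.~(\ref{er}) and
(\ref{weak}) would yield
\[
C^2\rho''=\sigma^2\rho_*h^2-\tfrac12q_\rho y^2
>\sigma^2\rho_*h^2\,(1-8\sigma^2\rho_*^2F_*^2)\ge0 .
\]
This contradicts $\rho<\rho_*$ for $r<r_s$. So $\rho$ crosses $\rho_*$
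transversally while $w>c$, and nearby values of $s$ also overshoot.

Suppose next that $s$ undershoots. If $w(r_s)=c$, then $w'<0$ there because
$U>0$. If $\rho(r_s)=0$, then $\rho'<0$ there, because Eq.~(\ref{er}) can be
read as a homogeneous linear equation for $\rho$. Either way $w<c$ or $\rho<0$
just beyond $r_s$, with $\rho<\rho_*$ up to that point. The same holds for
nearby $s$, which therefore undershoot.

\item[4.)] \emph{Both conditions occur.} For $s=0$ we have $\rho\equiv0$. The
bound of step 2 applies while $w>c$, and $w'\le-CU(0)$ with $C$ increasing. So
$w$ drops below $c$ at a finite radius, and small $s$ undershoot.

For large $s$, rescale $r$ and $C$ by $s^{-1/n}$. This replaces $s$ by $1$ and
$U$ by $s^{-2/n}U$, so it suffices to examine $U=0$. Then $Y=0$ and
$w-c=\Gamma h$, and Eqs.~(\ref{ec}) and (\ref{ew}) reduce to
\[
C\rho'=\sigma\rho h\sqrt\Gamma,\qquad Cw'=-2\sigma^2\rho^2\,\Gamma h^2 .
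\]
Hence $d\ln(w-c)/d\rho=-2\sigma\rho/\sqrt\Gamma$, and
$w-c\ge(1-c)e^{-\sigma\rho^2}$. Moreover $C'\le w\le1$, so $C\le r$. While
$\rho\le\rho_*$ we thus have $r\rho'\ge\rho/K$. So $\rho$ crosses $\rho_*$
transversally at a finite radius, with $w>c$. By continuity, large $s$
overshoot.
\end{enumerate}
The half line $s>0$ is not the union of two disjoint non-empty open sets. Some
$s$ therefore has $r_s=\infty$. For it, Eq.~(\ref{ew}) gives
$\int_0^\infty C(\rho'^2+U)\,dr\le1-c$. Since $C$ increases, both $U$ and
$|\rho'|\sqrt U$ are integrable at infinity. The second fact shows that $\rho$
has a limit, and the first that the limit is $\rho_*$.

It remains to find the geometry at large distances, and to exclude the other
winding numbers. Let $n$ now be any integer. Consider any solution of the form
(\ref{ans}) that is smooth on the axis, has $C>0$ for all $r>0$, and has
$\rho\to\rho_*$. Put $\tau=\int_1^r dr/C$ and let a dot now denote $d/d\tau$.
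Then
\begin{equation}
\dot w=-(qy^2+\dot\rho^2+\sigma^2\rho^2h^2+C^2U),\qquad
\dot Y=-yY-2C^2U,\qquad \dot C/C=c+h,\qquad \dot S=y.\label{tau}
\end{equation}
\begin{enumerate}
\item[1.)] \emph{The function $w$ is bounded below.} Otherwise $w\to-\infty$.
For large $r$ we have $\rho>\rho_*/2$ and, by Eq.~(\ref{weak}), $q\le\frac34$.
Since $w-c=h+2qy$, the first of Eqs.~(\ref{tau}) gives $-\dot w\ge w^2/K$. It
also gives $-\dot w\ge qy^2=(C'+|w|)^2/4q\ge|w|C'/q$. Together with
$-\dot w\ge0$, this implies $C\le K|w|^{3/4}$. Then
$dr=C\,d\tau\le K|w|^{-5/4}d|w|$, and the range of $r$ would be finite.

\item[2.)] \emph{Quantisation.} It follows that $y$, $h$ and $C\sqrt U$ are
square integrable in $\tau$ at large $r$. In particular
$|\ln C-c\tau|\le K(1+\sqrt\tau)$. As $\int C\,d\tau$ diverges, the range of
$\tau$ is infinite and $c\ge0$. Next, $Y$ is square integrable and $\dot Y$ is
integrable, so $Y\to0$. The monotonic function $w$ converges, so $h$ converges
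by Eq.~(\ref{alg}). Being square integrable, $h$ tends to zero. Thus
\begin{equation}
C'\to c,\qquad y\to0,\qquad w\to c,\qquad
\int_0^\infty C{\cal E}\,dr=1-c=\frac n\sigma .\label{sum}
\end{equation}
The condition $c\ge0$ says that $n\le\sigma$. The last equation says that
$n\ge0$, with $n=0$ only for ${\cal E}\equiv0$, which is the flat vacuum.

\item[3.)] \emph{Completeness.} Let $1\le n\le\sigma$. By Eq.~(\ref{eY}),
$e^SY$ is negative and non-increasing. Since $Y\to0$, we get $S\to+\infty$.
From $w>c$ and $Y<0$ we have $h>0$, and then
$S'<2\sigma^2\rho^2h/C\le KC'/C$. Hence $C\to\infty$. By Eq.~(\ref{AB}),
\begin{equation}
A=(\tfrac12+F_*)S+\int(F-F_*)\,y\,d\tau+{\rm const}.\label{AS}
\end{equation}
The integral converges, because $|F-F_*|=f_1\sqrt{U/\lambda}$ is square
integrable. So $A$ is bounded below. Along a geodesic with affine parameter
$\ell$ and conserved energy $E$, we have $(dr/d\ell)^2\le E^2e^{-2A}+K$. The
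radius therefore stays bounded in finite affine time. On a bounded range of $r$
the metric is smooth and the conserved quantities bound the whole velocity.
Every geodesic is complete.

The frame components of the curvature are $A''+A'^2$, $B''+B'^2$, $C''/C$,
$A'B'$, $A'C'/C$ and $B'C'/C$. Equation (\ref{ec}) gives $\rho'\to0$, so
Eqs.~(\ref{ew}) and (\ref{eY}) give $w'/C\to0$ and $Y'/C\to0$. Now $h$ and $y$
are smooth functions of $w,Y,\rho$. Hence $C''/C$ and $S''$ tend to zero, and
with them all six components.

\item[4.)] \emph{The rate.} Take the solution constructed above with
$n<\sigma$, so that $c>0$ and $C\sim cr$. By Eq.~(\ref{er}),
$\delta=\rho_*-\rho$ obeys
\[
\delta''+O(r^{-1})\,\delta'-\big(2m^2+o(1)\big)\,\delta=O(r^{-2}),\qquad
\delta\to0 .
\]
Comparison with $K/r^2$, by the maximum principle, gives $\delta=O(r^{-2})$.
The equation, applied on unit intervals, then gives $\delta'=O(r^{-2})$. So
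$\dot\rho^2$ and $C^2U$ are $O(e^{-2c\tau})$, while $S=O(\sqrt\tau)$. It follows
that $e^SY$ has a finite non-zero limit, and that the last two terms of
Eq.~(\ref{Z}) are negligible beside $Y$. Thus
$c|Y|\sim qy^2+\sigma^2\rho^2h^2$. Since $y=Y+2\sigma^2\rho^2h$, this forces
$Y=O(h^2)$ and $y\sim2\sigma^2\rho_*^2h$. Therefore $ye^{S/2}$ has a positive
limit, and this is twice the derivative of $e^{S/2}$. We conclude that
$e^{S/2}\sim K\tau$ and $y\sim2/\tau$, where $c\tau\sim\ln r$.
\end{enumerate}

We restore $\kappa$ and collect what has been proved. Let $\kappa F_*\le\frac12$
and $\kappa\sigma^2\rho_*^2\le\frac12$. Call a solution of the form (\ref{ans})
a vortex if it is smooth on the axis, extends to $r=\infty$ with $C>0$, has
$\rho\to\rho_*$, and is not the flat vacuum.
\begin{enumerate}
\item[1.)] A vortex of winding number $n$ exists if and only if
$1\le n\le\sigma$.\footnote{When $f_1=0$ we have $q_\rho=0$, and the
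construction does not use Eq.~(\ref{weak}). The solutions with
$1\le n\le\sigma$ then exist, and are complete, for every value of Newton's
constant.}
\item[2.)] Every vortex is geodesically complete, and its curvature tends to
zero at infinity. Its deficit angle, which equals the total Gaussian curvature
of a cross section, is
\begin{equation}
2\pi\,[\,1-C'(\infty)\,]=\frac{2\pi n}{\sigma}.\label{main}
\end{equation}
\item[3.)] For $n<\sigma$ the vortex constructed above satisfies
\begin{equation}
C'-c\sim\frac{c}{\kappa\sigma^2\rho_*^2\,\ln r},\qquad
e^{A}\sim K(\ln r)^{1+2\kappa F_*},\qquad
\frac{CA'}{C'}\sim\frac{1+2\kappa F_*}{\ln r}.\label{rate}
\end{equation}
\end{enumerate}

Turning a vortex through $\pi$ about a transverse axis inverts its homotopy
class. The values $1\le n\le\sigma$ therefore account for every non-trivial
element of ${\mathbb Z}_{2\sigma}$: each topological charge of the vacuum is
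carried by a complete space time. By the usual relation between deficit angle
and mass per unit length, Eq.~(\ref{main}) corresponds to $n/4G\sigma$. In the
$(1,0)\oplus(0,1)$ space the only possibility is $n=\sigma=1$. The deficit angle
is then $2\pi$, and the circumference grows without bound but more slowly than
the radius. Proper cones first appear at $j=2$. The last quantity in
Eq.~(\ref{rate}) is the squared speed of a circular geodesic, as measured by a
static observer. Distant matter is thus attracted and can orbit these vortices,
whereas an ordinary global string repels it \cite{CK}.

Some limitations should be noted. The cone describes the cross section only,
since $g_{tt}$ grows as a power of $\ln r$. Equation (\ref{rate}) suggests that
screening takes hold only when $\ln r$ is of order $1/\kappa\sigma^2\rho_*^2$.
For a condensate far below the Planck scale, the quantised angle is then an
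asymptotic property and not one that lensing could measure. We have not proved
that the vortices are unique or dynamically stable, and the exclusion of other
winding numbers applies to the form (\ref{ans}). The Lagrangian (\ref{lag}) is a
classical effective theory, and we make no claim that it explains the rotation
of galaxies.

In conclusion, the tachyonic mass term of the $(j,0)\oplus(0,j)$ space does
lead, for every integer $j\ge1$, to a Lorentz-violating vacuum of positive
energy, once the Weinberg kinetic term is replaced by a positive one. The
connection between this vacuum and vortices, which was a suggestion in
Ref.~\cite{AG}, becomes a property of the field equations. Gravity acts as the
gauge field of the vortices and removes the singularity of the static global
string. It admits exactly the winding numbers $1,\dots,\sigma$, and it quantises
the curvature they carry in units of $2\pi/\sigma$.

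\section*{Acknowledgements}
Several tools used here are due to others. Positive kinetic terms built with a
timelike vector follow Refs.~\cite{CDGT,RP}, and the Goldstone sector is an
instance of the general construction of Ref.~\cite{ADP}. The choice of frame by
minimising a norm is that of Kempf and Ness \cite{KN}. The function $w$ is an
analogue of Thorne's cylindrical energy \cite{KT}. The treatment of the axis and
the shooting argument are in the manner of Refs.~\cite{BFM} and \cite{BLP}.

\end{document}
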